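\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sd}{{\mathbb{S}^{d-1}}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
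\newcommand{\lmu}{{\underline\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Psidel}{\Psi(-\Delta)}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Optimal maximum principles in high dimensions]{Maximum principles with the optimal exponent for time-fractional non-local equations with measurable coefficients in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Aleksandrov-Bakelman-Pucci estimate for equations which combine a Caputo derivative with a Bernstein function of the Laplacian, when the jump kernel is multiplied by a merely measurable function of time, position and direction. For every ellipticity ratio we determine the critical Lebesgue exponent in all sufficiently high dimensions. It equals $\frac{d}{2\lmu}+\frac1\alpha$, as for constant coefficients, where $\alpha$ is the order in time and $\lmu$ is the lower index of the Bernstein function. The dimension from which this holds depends on the ellipticity ratio alone. In particular, in these dimensions uniformly elliptic stable operators of any order $\nu\in(0,2)$ satisfy the estimate for all $p>d/\nu$, which includes the classical exponent $p=d$ when $\nu>1$. An example shows that a relation between dimension and ellipticity is necessary. We also derive a Krylov estimate and a maximum principle for unbounded potentials.
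\end{abstract}

\maketitle

\section{\bf Introduction}

A particle which is trapped for long periods and then travels far is modelled by an equation that is non-local in both time and space. Trapping is expressed by the Caputo derivative
$$
\partial_t^\alpha f(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{f'(s)}{(t-s)^\alpha}\,\D s,\qquad \alpha\in(0,1),
$$
and the displacements by an operator $\Psidel$, where $\Psi$ is a Bernstein function \cite{MS,SSV}. In a heterogeneous medium the jump rate varies with the instant, the place and the direction of the jump, and it need not vary continuously. The jump kernel $j$ of $\Psidel$ then acquires a coefficient, and in the pure jump case one arrives at
\begin{equation}\label{E1.1}
L_k\varphi(t,x)=\mathrm{p.v.}\int_\Rd\big(\varphi(t,x+y)-\varphi(t,x)\big)\,k\Big(t,x,\frac y{|y|}\Big)\,j(y)\,\D y,\qquad 0<\lambda\le k\le\Lambda .
\end{equation}
Here $k$ is even in its last variable and is only measurable. We write $\kappa=\Lambda/\lambda$ for the ellipticity ratio. For $\Psi(u)=u^{\nu/2}$ this is the class of uniformly elliptic stable operators of \cite{RS}. Given a bounded open set $\cD\subset\Rd$, we study the problem
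\begin{equation}\label{E1.2}
\left\{\begin{aligned}
\partial_t^\alpha\varphi-L_k\varphi+V\varphi&=F&&\text{in }(0,T)\times\cD,\\
\varphi&=0&&\text{in }(0,T)\times\cD^c,\\
\varphi(0,\cdot)&=\varphi_0 .
\end{aligned}\right.
\end{equation}

For $k\equiv1$ and $V\ge0$, Biswas and L\H{o}rinczi \cite{BL} obtained the Aleksandrov-Bakelman-Pucci (ABP) estimate
\begin{equation}\label{E1.3}
\sup\varphi^+\le\norm{\varphi_0^+}_\infty+C\norm{F^+}_{L^p((0,T)\times\cD)},\qquad p>p_*:=\frac d{2\lmu}+\frac1\alpha,
\end{equation}
where $\lmu$ is a lower scaling exponent of $\Psi$. Their proof goes through a representation formula and bounds on transition densities. The value of the classical ABP estimate, however, is that it holds for measurable coefficients, where such bounds are unavailable. This leads to two questions: does \eqref{E1.3} hold for measurable $k$, and if so, for which $p$?

For second order elliptic operators the exponent $p=d$ is always admissible. Fabes and Stroock \cite{FS} lowered it slightly. The optimal exponent, which depends on the ellipticity and was the subject of a conjecture of Pucci \cite{P}, has been found only recently \cite{CTW,HW}; see also \cite{LMMNSZ}. For non-local operators, the estimate of Caffarelli and Silvestre \cite{CS} involves local suprema of $F$ instead of an integral norm. Guillen and Schwab \cite{GuS} treated the stable operators whose coefficient is a quadratic form in $y/|y|$, and obtained a bound by a product of powers of $\norm F_d$ and $\norm F_\infty$. Kitano \cite{K} improved this to a bound by an $L^p$ norm alone. Some structure is indispensable: Jiang and Xu \cite{JX} showed that integral ABP estimates fail for general even uniformly elliptic kernels, that is, when $k$ may also depend on $|y|$, and Foondun \cite{F} showed that they fail for variable order. For H\"older estimates in the presence of a Caputo derivative we refer to Allen \cite{A}.

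Our main result is that \eqref{E1.3} holds for all operators \eqref{E1.1} whenever
\begin{equation}\label{P}
p>p_*\qquad\text{and}\qquad p\ge C_0\,\kappa^3\sqrt d ,
\end{equation}
where $C_0$ is an absolute constant. The second threshold does not involve $\Psi$ or $\alpha$, and it grows like $\sqrt d$, while $p_*\ge d/2$. It is therefore void as soon as
$$
d\ge4C_0^2\kappa^6 .
$$
Thus for any ellipticity ratio, and in all but finitely many dimensions, measurable coefficients cause no loss in the exponent. The estimate fails for every $p<p_*$, so $p_*$ is the exact critical exponent. The stationary problem behaves in the same way, with $p_*=d/(2\lmu)$. For stable operators of order $\nu>1$ this gives, in these dimensions, the ABP estimate in its classical form with the norm $\norm{F^+}_{L^d}$. No closeness to constant coefficients is assumed.

The restriction on the dimension cannot simply be dropped. For $\nu>1$ and fixed $d$ we show that any $p<d$ fails once $\kappa$ is large. When $\kappa$ is large compared with $d$, condition \eqref{P} still gives an explicit finite exponent, but we do not determine the optimal one in that regime. Our value of $C_0$ is large, and we have not tried to reduce it.

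We prove the dual statement, a bound for adjoint solutions as in \cite{FS}, by smoothing them along a semigroup. This strategy comes from the proof of the kinetic Aleksandrov estimate presented by Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu \cite{LMMNSZ}, who attribute it to the AI system Astra. The functional $\cN$ below is essentially theirs. That argument concerns differential operators and requires $p\ge C(d)\kappa^2$. We add two ingredients. Long jumps are controlled by the joint convexity of the deficit in Young's inequality, with no dependence on $d$. Short jumps are compared with longer ones by a Hermite expansion, which costs only a factor $\sqrt d$.

Section 2 introduces the operators and the notion of subsolution. In Section 3 we first bound the adjoint solutions (Theorem \ref{Tadj}). From this we obtain smooth supersolutions (Theorem \ref{Tbar}), the ABP estimate (Theorem \ref{TABP}) and its stationary form (Theorem \ref{Tell}). We then discuss optimality (Theorem \ref{Topt}) and close with two applications.

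\section{\bf Bernstein functions and operators with measurable coefficients}

We consider Bernstein functions vanishing at the origin, that is,
$$
\Psi(u)=bu+\int_{(0,\infty)}(1-e^{-su})\,\mathfrak m(\D s),\qquad b\ge0,\quad\int(1\wedge s)\,\mathfrak m(\D s)<\infty ;
$$
see \cite{SSV}. Since $\frac12(1\wedge x)\le1-e^{-x}\le1\wedge x$ for $x\ge0$, we have
\begin{equation}\label{E2.1}
\Psi(1/r)\le\frac br+\int\Big(1\wedge\frac sr\Big)\mathfrak m(\D s)\le2\Psi(1/r),\qquad r>0 .
\end{equation}
The following is our only hypothesis on $\Psi$. It is in force throughout, and it fixes the meaning of $\lmu$ in $p_*=\frac d{2\lmu}+\frac1\alpha$.

\begin{assumption}\label{A2.1}
The lower index $\displaystyle\lmu=\liminf_{u\to\infty}\frac{\log\Psi(u)}{\log u}$ is positive.
\end{assumption}

By concavity $\lmu\le1$. If $\Psi$ has the weak lower scaling property used in \cite{BL}, then $\lmu$ is at least the exponent in that property.

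\begin{example}
We have $\lmu=\nu/2$ for the stable exponent $u^{\nu/2}$, $\nu\in(0,2]$, for the relativistic exponent $(u+m^{2/\nu})^{\nu/2}-m$, and for $u^{\nu/2}+u^{\tilde\nu/2}$ with $0<\tilde\nu\le\nu$. The same is true of the Bernstein functions of the form $u^{\nu/2}(\log(1+u))^{\pm\tilde\nu/2}$.
\end{example}

Let $\cK$ be the set of even Borel functions $k:\Sd\to[\lambda,\Lambda]$. Functions on $\Sd$ are always extended to $\Rd\setminus\{0\}$ as homogeneous functions of degree zero. Let $Z$ be a standard Gaussian vector in $\Rd$, and write
$$
G_ru(x)=e^{r\Delta}u(x)=\ex\big[u(x+\sqrt{2r}Z)\big],\qquad \delta u(x,y)=\tfrac12\big(u(x+y)+u(x-y)\big)-u(x).
$$
For $k\in\cK$ define
\begin{equation}\label{E2.2}
L_ku(x)=b\,\ex\big[k(Z)(Z\cdot\nabla)^2u(x)\big]+\int\ex\big[k(Z)\,\delta u(x,\sqrt{2s}Z)\big]\,\mathfrak m(\D s),\qquad \cM^+u=\sup_{k\in\cK}L_ku .
\end{equation}
The choice $k\equiv1$ gives $-\Psidel$. For $b=0$ we recover \eqref{E1.1}, with $j(y)=\int(4\pi s)^{-d/2}e^{-|y|^2/4s}\,\mathfrak m(\D s)$. On functions of $z=(t,x)$, the operators $\nabla$, $G_r$, $\delta$ and $L_k$ act in $x$ only. A \emph{coefficient} is a Borel function $k(z,\theta)$ with $k(z,\cdot)\in\cK$ for all $z$. In this case $L_k$ is computed at $z$ with $k(z,\cdot)$.

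We use the time derivative in Marchaud's form
\begin{equation}\label{E2.3}
\partial_t^\alpha\varphi(t,x)=\int_0^\infty\big(\varphi(t,x)-\varphi(t-s,x)\big)\,\mathfrak n(\D s),\qquad\mathfrak n(\D s)=\frac{\alpha\,\D s}{\Gamma(1-\alpha)s^{1+\alpha}} .
\end{equation}
An integration by parts shows that this is the Caputo derivative if $\varphi(t,\cdot)=\varphi_0$ for $t\le0$. Solutions of \eqref{E1.2} are always extended in this way. For a cylinder $Q=(T_0,T)\times\cD$, the data are prescribed on
$$
\partial^*Q=\big((-\infty,T)\times\Rd\big)\setminus Q .
$$

\begin{definition}\label{D2.1}
Let $F\in\cC(Q)$. A bounded upper semicontinuous function $\varphi$ on $(-\infty,T)\times\Rd$ is a \emph{viscosity subsolution} of
\begin{equation}\label{E2.4}
\partial_t^\alpha\varphi-\cM^+\varphi\le F\quad\text{in }Q
\end{equation}
if $(\partial_t^\alpha\psi-\cM^+\psi)(z)\le F(z)$ whenever $z\in Q$, $\psi\in\cC_b^\infty(\RR^{1+d})$, $\psi\ge\varphi$ and $\psi(z)=\varphi(z)$. We call $\varphi$ \emph{regular} if it is bounded and continuous on $(-\infty,T)\times\Rd$ and belongs to $\cC^{1,2}(Q)$.
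\end{definition}

If $\varphi$ is regular, then $\partial_t^\alpha\varphi-\cM^+\varphi$ is continuous in $Q$, and $\varphi$ is a viscosity subsolution with this function as $F$.

\section{\bf Maximum principles}

\subsection{Integrability of adjoint solutions}

Set $C_0=2^{24}$, let $p<\infty$ satisfy \eqref{P}, and put $q=p/(p-1)$. Since $p\ge5$ and $p>d/2$,
\begin{equation}\label{E3.1}
1<q\le\tfrac54,\qquad d(q-1)\le3 .
\end{equation}
We work on the torus $\TT=(\RR/\ell\mathbb Z)^{1+d}$, $\ell\ge1$. Unmarked integrals are over $\TT$ with respect to Lebesgue measure.

\begin{theorem}[\textbf{Integrability of adjoint solutions}]\label{Tadj}
Let $k$ be a coefficient on $\TT$, and let $\rho,\eta$ be probability measures on $\TT$ such that
\begin{equation}\label{E3.2}
\int\big(v+\partial_t^\alpha v-L_kv\big)\,\D\rho=\int v\,\D\eta,\qquad v\in\cC^\infty(\TT).
\end{equation}
Then $\rho$ has a density with $\norm\rho_{L^q(\TT)}\le C_1$, where $C_1$ depends only on $d,p,\alpha,\Psi,\lambda$.
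\end{theorem}

We prepare the proof by two lemmas. Put $K=2\kappa$. By a \emph{pair} $\bu=(\rho,w)$ we mean a positive function $\rho\in\cC^\infty(\TT)$ together with a Borel function $w$ on $\TT\times\Sd$ such that
$$
\rho(z)\le w(z,\theta)\le K\rho(z),
$$
$w$ is even in $\theta$, and $w$ is smooth in $z$ with each derivative bounded uniformly in $\theta$. An \emph{averaging} $P$ is the convolution in $z$ with a probability measure on $\TT$. It maps pairs to pairs. By Jensen's inequality,
\begin{equation}\label{Jen}
\int\Phi(PU)\le\int\Phi(U)
\end{equation}
for convex $\Phi$ and vector-valued $U$. For instance, $(u,\xi)\mapsto u^{q-2}|\xi|^2$ is convex on $(0,\infty)\times\Rd$, and so $\int\rho^{q-2}|\nabla\rho|^2$ does not increase under averaging.

Let $B(u,v)=\frac1qu^q+\frac1pv^q-uv^{q-1}\ge0$ be the deficit in Young's inequality. Writing $w=w(z,Z)$ under the expectation, we define
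\begin{gather*}
\cW_s(\bu)=\ex\int w\;\delta(\rho^{q-1})(z,\sqrt{2s}Z),\qquad
\cW'(\bu)=\lim_{s\to0}\frac{\cW_s(\bu)}s=\ex\int w\,(Z\cdot\nabla)^2\rho^{q-1},\\
\cH(\bu)=\ex\int B(w,\rho),\qquad
\cN(\bu)=K\int\rho^q+\frac1K\,\ex\int w^2\rho^{q-2}.
\end{gather*}
The quantity $\cW_s$ is the error produced by jumps of variance $2s$ when \eqref{E3.2} is tested with $\rho^{q-1}$. The first lemma moves this error to a coarser scale. The price is an increment of one functional $\cH$, the same for all $s$, because $k$ does not depend on the length of the jump.

\begin{lemma}[\textbf{Long jumps}]\label{Llong}
The functionals $\cH$ and $\cN$ do not increase under averaging, and
\begin{equation}\label{E3.4}
0\le\cH(\bu)\le(q-1)K^2\int\rho^q,\qquad0\le\cN(\bu)\le2K\int\rho^q .
\end{equation}
For every $s>0$ and every averaging $P$,
\begin{equation}\label{E3.5}
\cW_s(\bu)\le\cH(\bu),\qquad\cW_s(\bu)\le\cW_s(P\bu)+\cH(\bu)-\cH(P\bu).
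\end{equation}
Moreover, with $a=w/\rho$,
\begin{equation}\label{E3.6}
-\frac{\D}{\D\tau}\cN(G_\tau\bu)\Big|_{\tau=0}\ge K(q-1)\int\rho^{q-2}|\nabla\rho|^2+\frac1K\,\ex\int\rho^q|\nabla a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $B$ at $(av,v)$ is
$$
(q-1)v^{q-2}\begin{pmatrix}a^{q-2}&-1\\-1&q-1+(2-q)a\end{pmatrix}.
$$
By the inequality of the weighted means, $q-1+(2-q)a\ge a^{2-q}$. Hence $B$ is jointly convex, a known fact about Bregman divergences \cite{BB}. The second derivative of $u^2v^{q-2}$ at $(av,v)$ in the direction $(v\xi+av\zeta,v\zeta)$ equals
$$
v^q\big(2\xi^2+4(q-1)a\xi\zeta+q(q-1)a^2\zeta^2\big)\ge v^q\xi^2,
$$
since $4(q-1)\le q$. So this function is convex too, and \eqref{Jen} gives the monotonicity of $\cH$ and $\cN$. The identity $-\frac{\D}{\D\tau}\int\Phi(G_\tau U)|_{\tau=0}=\sum_i\int\Phi''(U)(\partial_iU,\partial_iU)$, used with $\xi=\partial_ia$ and $\zeta=\partial_i\log\rho$, gives \eqref{E3.6}. The bounds \eqref{E3.4} follow from $1\le a\le K$ and
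$$
B(av,v)=v^q\int_1^a(y^{q-1}-1)\,\D y\le(q-1)v^q\int_1^a(y-1)\,\D y .
$$
Finally, as $w$ is even in $\theta$ and Lebesgue measure is translation invariant,
$$
\cH(\bu)-\cW_s(\bu)=\ex\int B\big(w(t,x,Z),\,\rho(t,x+\sqrt{2s}Z)\big).
$$
The right hand side is non-negative. By \eqref{Jen}, applied for each value of $Z$, it does not increase under averaging. This is \eqref{E3.5}.
\end{proof}

The bound \eqref{E3.5} cannot be integrated against $\mathfrak m$ near $s=0$. There we use that, after smoothing, $\cW_s$ is almost linear in $s$.

\begin{lemma}[\textbf{Short jumps}]\label{Lshort}
For every pair $\bu$, every $r>0$ and $0<s\le r/(8\sqrt d)$,
$$
\Big|\frac{\cW_s(G_r\bu)}s-\cW'(G_r\bu)\Big|\le12\sqrt d\,\frac s{r^2}\,\big(\cN(\bu)-\cN(G_r\bu)\big).
$$
\end{lemma}

\begin{proof}
\emph{Step 1}: We claim that for $g\in\cC^\infty(\TT)$ and $i\ge0$, pointwise on $\TT$,
\begin{equation}\label{E3.7}
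\ex\big[\big((Z\cdot\nabla)^iG_rg\big)^2\big]\le(i!)^2\big(\sqrt d/r\big)^i\,G_r(g^2).
\end{equation}
Let $|\cdot|$ be the Euclidean norm on tensors. The left hand side is the scalar product of $\nabla^iG_rg\otimes\nabla^iG_rg$ with $\ex[Z^{\otimes2i}]$, so it is at most $|\nabla^iG_rg|^2\,|\ex[Z^{\otimes2i}]|$. With an independent copy $Z'$ of $Z$,
$$
\big|\ex[Z^{\otimes2i}]\big|^2=\ex\big[(Z\cdot Z')^{2i}\big]=(2i-1)!!\;\ex|Z|^{2i}\le\big((2i-1)!!\big)^2d^i\le(2^ii!)^2d^i .
$$
For a multi-index $\beta$ of length $i$ we have $\partial^\beta G_rg=(2r)^{-i/2}\,\ex[g(\cdot+\sqrt{2r}Z)\mathrm{He}_\beta(Z)]$, where $\mathrm{He}_\beta$ is the Hermite polynomial. The functions $\mathrm{He}_\beta/\sqrt{\beta!}$ are orthonormal, so Bessel's inequality gives
$$
|\nabla^iG_rg|^2=\sum_{|\beta|=i}\frac{i!}{\beta!}(\partial^\beta G_rg)^2\le i!\,(2r)^{-i}G_r(g^2).
$$
This proves \eqref{E3.7}. The polynomial $Z\mapsto(Z\cdot\nabla)^{2n-1}G_rg$ is odd, and so has mean zero. We apply the Gaussian Poincar\'e inequality to it, and then \eqref{E3.7} with $i=2n-2$ to each $\partial_lg$. The result is
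\begin{equation}\label{E3.8}
\ex\big[\big((Z\cdot\nabla)^{2n-1}G_rg\big)^2\big]^{1/2}\le(2n-1)!\,\big(\sqrt d/r\big)^{n-1}\big(G_r|\nabla g|^2\big)^{1/2},\qquad n\ge1 .
\end{equation}

\smallskip\noindent
\emph{Step 2}: Take $g=(G_r\rho)^{q-1}$. We move $G_r$ from $w$ to $g$, expand $G_rg$ in its Taylor series, and integrate by parts once. This gives
$$
\cW_s(G_r\bu)=\sum_{n\ge1}c_ns^n,\qquad c_n=-\frac{2^n}{(2n)!}\int\ex\big[(Z\cdot\nabla w)\,(Z\cdot\nabla)^{2n-1}G_rg\big].
$$
The series may be integrated termwise for $s<r$, because the Fourier coefficients of $G_rg$ carry the factor $e^{-r|\xi|^2}$, while $\ex[\cosh(\sqrt{2s}\,\xi\cdot Z)]=e^{s|\xi|^2}$. In particular $c_1=\cW'(G_r\bu)$. By \eqref{E3.8},
$$
|c_n|\le\frac1n\Big(\frac{2\sqrt d}r\Big)^{n-1}J,\qquad J=\int\ex\big[(Z\cdot\nabla w)^2\big]^{1/2}\big(G_r|\nabla g|^2\big)^{1/2}.
$$
Summing over $n\ge2$, we obtain
\begin{equation}\label{E3.9}
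\Big|\frac{\cW_s(G_r\bu)}s-\cW'(G_r\bu)\Big|\le2\sqrt d\,\frac sr\,J,\qquad0<s\le\frac r{4\sqrt d}.
\end{equation}

\smallskip\noindent
\emph{Step 3}: Let $X^2=\int\rho^{q-2}|\nabla\rho|^2$ and $Y^2=\ex\int\rho^q|\nabla a|^2$. We have $\nabla w=a\nabla\rho+\rho\nabla a$, and $|Z|$ is independent of $Z/|Z|$. Therefore
$$
\ex\big[(Z\cdot\nabla w)^2\big]^{1/2}\le K|\nabla\rho|+\sqrt d\,\rho\,\ex\big[|\nabla a|^2\big]^{1/2}.
$$
By concavity $G_r(\rho^{2-q})\le(G_r\rho)^{2-q}$, and hence
$$
\int\rho^{2-q}\,G_r|\nabla g|^2\le(q-1)^2\int(G_r\rho)^{q-2}|\nabla G_r\rho|^2\le(q-1)^2X^2 .
$$
The Cauchy-Schwarz inequality, \eqref{E3.1} and \eqref{E3.6} now yield
\begin{equation}\label{E3.10}
J\le(q-1)X\big(KX+\sqrt d\,Y\big)\le\frac32K(q-1)X^2+\frac{d(q-1)}{2K}Y^2\le-\frac32\,\frac{\D}{\D\tau}\cN(G_\tau\bu)\Big|_{\tau=0}.
\end{equation}
By the mean value theorem there is $\tau\in[0,r/2]$ at which $-\frac{\D}{\D\tau}\cN(G_\tau\bu)\le\frac2r(\cN(\bu)-\cN(G_r\bu))$. The lemma follows from \eqref{E3.9} and \eqref{E3.10}, applied with $G_\tau\bu$ in place of $\bu$ and $r-\tau\ge r/2$ in place of $r$.
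\end{proof}

\begin{proof}[Proof of Theorem \ref{Tadj}]
\emph{Step 1}: We begin with some reductions. Replacing $\Psi$ by $\lambda\Psi/2$ and $k$ by $2k/\lambda$, we may assume $2\le k\le K$. Put $w=(k-1)\rho$. Then \eqref{E3.2} reads
\begin{multline}\label{E3.11}
\int\rho\,\big(v+\partial_t^\alpha v+\Psidel v\big)\\
=b\,\ex\int w\,(Z\cdot\nabla)^2v+\int_{(0,\infty)}\Big(\ex\int w\;\delta v(z,\sqrt{2s}Z)\Big)\mathfrak m(\D s)+\int\eta\,v .
\end{multline}
This relation is linear in $(\rho,w,\eta)$ and translation invariant, so every averaging preserves it. We may convolve with the heat kernel of $\TT$ at a small time and pass to the weak limit at the end. Thus we assume that $\bu=(\rho,w)$ is a pair and that $\eta$ is smooth. In particular $A:=\int\rho^q$ is finite, and it remains to bound it.

Let $(\xi_h)_{h\ge0}$ be the $\alpha$-stable subordinator, whose L\'evy measure is $\mathfrak n$, and let $R_hg(t,x)=\ex[g(t+\xi_h,x)]$. The generator of this semigroup of averagings is the adjoint of $-\partial_t^\alpha$. For $n\ge0$ define $r_n$ and $h_n$ by
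$$
\Psi(1/r_n)=2^n\Psi(1)=1/h_n .
$$
Then $r_0=1$, and $r_{n+1}\le r_n/2$ because $\Psi(2u)\le2\Psi(u)$. Set
$$
P_n=R_{h_n}G_{r_n},\quad\bu_n=(\rho_n,w_n)=P_n\bu,\quad A_n=\int\rho_n^q,\quad H_n=\cH(\bu_n),\quad N_n=\cN(\bu_n).
$$
Each $\bu_n$ is an averaging of $\bu_{n+1}$. So the last three sequences are non-decreasing, and $A_n\to A$. We apply $P_n$ to \eqref{E3.11}, take $v=\rho_n^{q-1}$ and drop a positive term on the left. This gives
\begin{equation}\label{E3.12}
\int\rho_n\big(\partial_t^\alpha+\Psidel\big)\rho_n^{q-1}\le\cE_n+\norm{\rho_n}_\infty^{q-1},\qquad\cE_n=b\,\cW'(\bu_n)+\int_{(0,\infty)}\cW_s(\bu_n)\,\mathfrak m(\D s).
\end{equation}

\smallskip\noindent
\emph{Step 2}: We show that for $n\ge1$,
\begin{equation}\label{E3.13}
h_n\int\rho_n\big(\partial_t^\alpha+\Psidel\big)\rho_n^{q-1}\ge\tfrac25\,(A_n-A_{n-1}).
\end{equation}
Let $\omega(s)=A_n-\int(G_s\rho_n)^q$. Its derivative $q(q-1)\int(G_s\rho_n)^{q-2}|\nabla G_s\rho_n|^2$ is non-negative and non-increasing. Hence $\omega(s)\ge(1\wedge\frac sr)\omega(r)$ and $\omega'(0)\ge\omega(r)/r$ for all $r,s>0$. Convexity of $u^q$ gives $q\int(\rho_n-G_s\rho_n)\rho_n^{q-1}\ge\omega(s)$. By \eqref{E2.1} with $r=r_{n-1}$,
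$$
q\int\rho_n\Psidel\rho_n^{q-1}\ge b\,\omega'(0)+\int_{(0,\infty)}\omega\,\D\mathfrak m\ge\frac{\omega(r_{n-1})}{2h_n}\ge\frac1{2h_n}\Big(A_n-\int\tilde\rho^{\,q}\Big),
$$
where $\tilde\rho=G_{r_{n-1}-r_n}\rho_n$. For the time derivative, note that for positive smooth $g$,
$$
I(g):=\int g\,\partial_t^\alpha g^{q-1}=\int_0^\infty\Big(\int B\big(g(t,x),g(t-s,x)\big)\Big)\mathfrak n(\D s).
$$
Thus $I$ is non-negative and does not increase under averaging. Since $\rho_{n-1}=R_{h_n}\tilde\rho$,
$$
\int\tilde\rho^{\,q}-A_{n-1}=q\int_0^{h_n}I(R_h\tilde\rho)\,\D h\le q\,h_nI(\rho_n).
$$
Adding the two estimates and using $2q\le\frac52$, we get \eqref{E3.13}.

\smallskip\noindent
\emph{Step 3}: We show that
\begin{equation}\label{E3.14}
\sum_{n\ge0}h_n\cE_n^+\le\tfrac15A .
\end{equation}
Let $\eps=(15360\,K\sqrt d)^{-1}$, and define
$$
\beta_n=\sup_{0<s\le\eps r_n}\frac{r_n}s\,\cW_s(\bu_n)^+,\qquad\beta_{-1}=H_{-1}=0 .
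$$
Apply Lemma \ref{Lshort} to $R_{h_{n+1}}\bu_{n+1}$ with $r=r_n-r_{n+1}\ge r_n/2$. It shows that, for all $s\le\eps r_n$, the number $\frac{r_n}s\cW_s(\bu_n)$ differs from $r_n\cW'(\bu_n)$ by at most $48\,\eps\sqrt d\,(N_{n+1}-N_n)$. Consequently
$$
\beta_n\le\frac1\eps\,\cW_{\eps r_n}(\bu_n)^++96\,\eps\sqrt d\,(N_{n+1}-N_n).
$$
On the other hand, \eqref{E3.5} and $r_n\le r_{n-1}/2$ give, for $n\ge1$,
$$
\cW_{\eps r_n}(\bu_n)\le\cW_{\eps r_n}(\bu_{n-1})+H_n-H_{n-1}\le\frac\eps2\,\beta_{n-1}+H_n-H_{n-1}.
$$
The resulting bound also holds for $n=0$, by the first inequality in \eqref{E3.5}. We arrive at the recursion
$$
\beta_n\le\frac12\beta_{n-1}+\frac{H_n-H_{n-1}}\eps+96\,\eps\sqrt d\,(N_{n+1}-N_n),\qquad n\ge0 .
$$
Put $\gamma_n=\beta_n+(H_n-H_{n-1})/\eps$. Summing the recursion and using \eqref{E3.4}, we find
\begin{equation}\label{E3.15}
\sum_{n\ge0}\gamma_n\le\frac3\eps\,\cH(\bu)+192\,\eps\sqrt d\,\cN(\bu)\le\Big(\frac{46080\,K^3\sqrt d}{p-1}+\frac1{40}\Big)A\le\frac A{20}.
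\end{equation}
In the last inequality we used $K=2\kappa$ and $p\ge2^{24}\kappa^3\sqrt d$.

Now fix $n$ and an arbitrary $s>0$. Let $l$ be the largest index in $\{0,\dots,n\}$ with $s\le\eps r_l$. By \eqref{E3.5},
$$
\cW_s(\bu_n)\le\frac s{r_l}\,\beta_l+\sum_{i=l+1}^n(H_i-H_{i-1}).
$$
If there is no such index, this holds with $l=-1$ and without the first term. For each $i$ in the sum we have $s>\eps r_i$, that is, $1\le\frac1\eps(1\wedge\frac s{r_i})$. So in both cases
$$
\cW_s(\bu_n)\le\sum_{i=0}^n\Big(1\wedge\frac s{r_i}\Big)\gamma_i .
$$
Also $\cW'(\bu_n)\le\gamma_n/r_n$. Now \eqref{E2.1} gives $h_n\cE_n\le2\sum_{i=0}^n2^{i-n}\gamma_i$. Thus $\sum_nh_n\cE_n^+\le4\sum_i\gamma_i$, and \eqref{E3.14} follows from \eqref{E3.15}.

\smallskip\noindent
\emph{Step 4}: Multiply \eqref{E3.12} by $h_n$ and sum over $n\ge1$. By \eqref{E3.13} and \eqref{E3.14},
\begin{equation}\label{E3.16}
A\le2A_0+5\sum_{n\ge1}h_n\norm{\rho_n}_\infty^{q-1}.
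\end{equation}
At the frequency $(\sigma,\xi)$ the multiplier of $P_n$ has modulus $\exp(-h_n\cos(\frac{\pi\alpha}2)|\sigma|^\alpha-r_n|\xi|^2)$. Summing the Fourier series, we see that the kernel of $P_n$ is bounded by $Ch_n^{-1/\alpha}r_n^{-d/2}$, uniformly in $\ell\ge1$. Choose $\mu\in(0,\lmu)$ with $p_1:=\frac d{2\mu}+\frac1\alpha<p$. By Assumption \ref{A2.1}, $\Psi(u)\ge cu^\mu$ for $u\ge1$, so the kernel is bounded by $C2^{np_1}$. Since $\int\rho=1$, it follows that $A_0\le\norm{\rho_0}_\infty^{q-1}\le C$. It also follows that
$$
\rho_n^q\le P_n(\rho^q)\le C2^{np_1}A,\qquad\text{hence}\qquad\norm{\rho_n}_\infty^{q-1}\le C2^{np_1/p}A^{1/p}.
$$
As $h_n=2^{-n}h_0$ and $p_1<p$, inequality \eqref{E3.16} becomes $A\le C+CA^{1/p}$. This bounds $A$.
\end{proof}

\subsection{The Aleksandrov-Bakelman-Pucci estimate}

We pass from adjoint solutions to smooth supersolutions by a separation argument, as is customary in stochastic control \cite{FV}. No regularity theory for \eqref{E2.4} is needed.

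\begin{theorem}[\textbf{Smooth supersolutions}]\label{Tbar}
Assume \eqref{P}. Let $f\in\cC_c(\RR^{1+d})$ be non-negative, and let $M>C_1\norm f_p$. Then there is $v\in\cC_b^\infty(\RR^{1+d})$ such that
$$
0\le v\le M\qquad\text{and}\qquad v+\partial_t^\alpha v-\cM^+v>f\quad\text{in }\RR^{1+d}.
$$
\end{theorem}

\begin{proof}
Take $\ell\ge1$ larger than the diameter of the support of $f$. Replace $f$ by its periodic extension, which majorizes it and has the same $L^p$ norm on $\TT$. In the weak$^*$ topology of $L^\infty(\Sd)$ the set $\cK$ is compact and metrizable, and $(z,k)\mapsto L_kv(z)$ is continuous for smooth $v$. Consider the affine subspace
$$
\big\{\big(v+\partial_t^\alpha v-L_kv-f,\;M-v\big):\ v\in\cC^\infty(\TT)\big\}\subset\cC(\TT\times\cK)\times\cC(\TT).
$$
Suppose that it misses the open convex cone where both components are strictly positive. By the Hahn-Banach theorem there are non-negative measures $\Pi$ on $\TT\times\cK$ and $\eta$ on $\TT$, not both zero, which define a functional that is non-positive, and hence constant, on the subspace. This means that
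$$
\int\big(v+\partial_t^\alpha v-L_kv\big)\,\D\Pi=\int v\,\D\eta\quad\text{for all }v,\qquad M\eta(\TT)\le\int f\,\D\Pi .
$$
The choice $v=1$ shows that $\Pi$ and $\eta$ have equal mass, which we normalize to one. Let $\rho$ be the first marginal of $\Pi$. The measure $\int_\cK k(\theta)\,\D\theta\,\Pi(\D z,\D k)$ is even in $\theta$, and lies between $\lambda$ and $\Lambda$ times $\rho(\D z)\,\D\theta$. Its Radon-Nikodym derivative therefore has a version which is a coefficient, and \eqref{E3.2} holds with this coefficient. Theorem \ref{Tadj} gives $M\le\int f\,\D\rho\le C_1\norm f_p$, a contradiction.

So both components are strictly positive for some $v$. As $\cK$ is compact, $v+\partial_t^\alpha v-\cM^+v>f$. At a minimum point of $v$ we have $\partial_t^\alpha v\le0\le\cM^+v$, and hence $v\ge0$.
\end{proof}

We can now prove the main result.

\begin{theorem}[\textbf{ABP estimate}]\label{TABP}
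Let $Q=(T_0,T)\times\cD$ with $\cD$ bounded and open, and let
$$
p>\frac d{2\lmu}+\frac1\alpha,\qquad p\ge C_0\kappa^3\sqrt d .
$$
Then every viscosity subsolution of \eqref{E2.4} satisfies
\begin{equation}\label{ABP}
\sup_Q\varphi\le\sup_{\partial^*Q}\varphi^++C\norm{F^+}_{L^p(Q\cap\{\varphi>0\})},
\end{equation}
where $C$ depends only on $d,p,\alpha,\Psi,\lambda$ and $\operatorname{diam}\cD$. In particular, if $d\ge4C_0^2\kappa^6$, or more generally if $p_*\ge2C_0^2\kappa^6$, then \eqref{ABP} holds for every $p>p_*$.
\end{theorem}

\begin{proof}
We may assume $\cD\subset B_R(0)$ with $R=2\operatorname{diam}\cD$. Let $\zeta\in\cC_c^\infty(\Rd)$ be non-negative and radially non-increasing, with $\zeta=17R^2-|x|^2$ on $B_{4R}$. Let $x\in B_R$. If $|y|\le3R$, then $\delta\zeta(x,y)=-|y|^2$. Otherwise $|x\pm y|\ge2R$, and so $\delta\zeta(x,y)\le-3R^2$. After multiplying $\zeta$ by a constant depending on $d,\Psi,\lambda,R$, we therefore have $\cM^+\zeta\le-1$ in $\cD$.

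Let $m=\sup_{\partial^*Q}\varphi^+$, $\eps>0$ and $T_0<T'<T''<T$. By upper semicontinuity,
$$
E=\{(t,x):\ t\le T'',\ \varphi(t,x)\ge m+\eps\}
$$
is a compact subset of $Q$. Choose a non-negative $f\in\cC_c(Q)$ with $f=F^+$ on $E$ and $\norm f_p<\norm{F^+}_{L^p(E)}+\eps$. Let $v$ be given by Theorem \ref{Tbar} with $M=C_1(\norm{F^+}_{L^p(E)}+\eps)$. Let $\vartheta(t)$ be smooth and non-decreasing, equal to $0$ for $t\le T'$ and to $\sup\varphi^+$ for $t\ge T''$. Set
$$
\psi=m+\eps+v+M\zeta+\vartheta .
$$
Then $\varphi<\psi$ outside $E$. Since $\partial_t^\alpha\vartheta\ge0$ and $\cM^+$ is subadditive,
$$
\partial_t^\alpha\psi-\cM^+\psi>f-v+M\ge F\quad\text{on }E .
$$
If $c=\sup(\varphi-\psi)$ were positive, it would be attained in $E$, and the test function $\psi+c$ would contradict Definition \ref{D2.1}. Hence $\varphi\le m+\eps+(1+\norm\zeta_\infty)M$ for $t\le T'$. Letting $\eps\to0$ and $T'\to T$ proves \eqref{ABP}.

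For the last assertion, note that $p>p_*$ implies $d<2p$. If also $p\ge2C_0^2\kappa^6$, then $C_0\kappa^3\sqrt d\le p$. Finally, $d\ge4C_0^2\kappa^6$ implies $p_*\ge d/2\ge2C_0^2\kappa^6$.
\end{proof}

For the stationary problem, viscosity subsolutions are defined by omitting $t$ from Definition \ref{D2.1}.

\begin{theorem}[\textbf{Stationary ABP estimate}]\label{Tell}
Let $p>d/(2\lmu)$ and $p\ge C_0\kappa^3\sqrt d$. If $-\cM^+\varphi\le F$ in $\cD$ in the viscosity sense, then
\begin{equation}\label{ABPe}
\sup_\cD\varphi\le\sup_{\cD^c}\varphi^++C\norm{F^+}_{L^p(\cD\cap\{\varphi>0\})},
\end{equation}
with $C=C(d,p,\Psi,\lambda,\operatorname{diam}\cD)$. In particular, if $\Psi(u)=u^{\nu/2}$ and $d\ge4C_0^2\kappa^6$, then \eqref{ABPe} holds for all $p>d/\nu$, and so for $p=d$ when $\nu>1$.
\end{theorem}

\begin{proof}
Repeat the preceding proofs on $\TT=(\RR/\ell\mathbb Z)^d$, with $R_h$ the identity and without $\partial_t^\alpha$ and $\vartheta$. Since $p>d/2$, \eqref{E3.1} remains valid. In Step 2 of the proof of Theorem \ref{Tadj} we now have $\tilde\rho=\rho_{n-1}$. In Step 4 the kernel of $P_n$ is bounded by $Cr_n^{-d/2}$, so that $p_1=d/(2\mu)$. Nothing else changes.
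\end{proof}

\begin{remark}
The condition $p_*\ge2C_0^2\kappa^6$ also holds in any fixed dimension when $\alpha$ or $\lmu$ is small. No upper scaling of $\Psi$ has been used, and $C_0$ does not deteriorate as $\nu\to2$ or $\alpha\to1$.
\end{remark}

\subsection{Optimality and applications}

\begin{theorem}[\textbf{Optimality}]\label{Topt}
\begin{enumerate}
\item[(i)] For every $d$, $\kappa\ge1$, $\alpha$ and $\Psi$, estimate \eqref{ABP} fails if $1\le p<p_*$, and \eqref{ABPe} fails if $1\le p<d/(2\lmu)$.
\item[(ii)] Let $\Psi(u)=u^{\nu/2}$ with $1<\nu<2$, and let $1\le p<d$. If $\kappa$ is large enough in terms of $d,\nu,p$, then both \eqref{ABP} and \eqref{ABPe} fail for $\cD=B_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\mu>\lmu$ with $p<p_1:=\frac d{2\mu}+\frac1\alpha$. There is a sequence $r\to0$ along which $h:=1/\Psi(1/r)\ge r^\mu$, and $h\to0$. Fix $(t_0,x_0)\in Q$ and $\chi\in\cC_c^\infty(\RR^{1+d})$ with $\chi(0)=1$, and let
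$$
\varphi(t,x)=\chi\big(h^{-1/\alpha}(t-t_0),\,r^{-1/2}(x-x_0)\big),\qquad\varpi=\big(h^{1/\alpha}r^{d/2}\big)^{1/p}\le h^{p_1/p}.
$$
For small $r$ the support of $\varphi$ lies in $Q$. By scaling, $\norm{\partial_t^\alpha\varphi}_p\le C\varpi/h$, $\norm{\nabla^2\varphi}_p\le C\varpi/r$ and $\norm{\delta\varphi(\cdot,y)}_p\le C\varpi\,(1\wedge|y|^2/r)$. Minkowski's inequality and \eqref{E2.1} give $\norm{\cM^+\varphi}_p\le C\varpi/h$. Thus $F=\partial_t^\alpha\varphi-\cM^+\varphi$ tends to zero in $L^p$, while $\sup\varphi\ge1$. The stationary case is the same without $t$.

(ii) We adapt the classical radial examples of \cite{GS,P}. Take $\lambda=1$, and choose $\gamma\in(0,\nu-1)$ with $p(\nu-\gamma)<d$. In polar coordinates,
$$
L_ku=c\int_\Sd k(\theta)\,L^\theta u\,\D\theta,\qquad L^\theta u(x)=\int_0^\infty\delta u(x,s\theta)\,\frac{\D s}{s^{1+\nu}} .
$$
Let $u_\eps(x)=-(|x|^2+\eps^2)^{\gamma/2}$ for $\eps\ge0$. The function $L^\theta u_\eps(x)$ is jointly continuous where $(\eps,x)\ne0$, and is homogeneous of degree $\gamma-\nu$ in $(\eps,x)$. Moreover $L^\theta u_0(\pm\theta)=-g(\gamma)$, where
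$$
g(\gamma)=\int_0^\infty\Big(\frac{|1+s|^\gamma+|1-s|^\gamma}2-1\Big)\frac{\D s}{s^{1+\nu}} .
$$
The function $g$ is strictly convex and $g(0)=0$. Also $g(\nu-1)=0$, because $|s|^{\nu-1}$ is a multiple of the fundamental solution of the fractional Laplacian on the line \cite[Th.~2.3]{B}. Hence $g(\gamma)<0$. By continuity and homogeneity there is $\sigma\in(0,1)$ such that
$$
L^\theta u_\eps(x)\ge\sigma|x|^{\gamma-\nu}\qquad\text{if }0<\eps\le\sigma|x|\text{ and }|\theta\cdot x|\ge(1-\sigma)|x| ,
$$
while $|L^\theta u_\eps(x)|\le C(\eps+|x|)^{\gamma-\nu}$ always. Let $k=\kappa$ where $|\theta\cdot x|\ge(1-\sigma)|x|$, and $k=1$ elsewhere. For large $\kappa$, independent of $\eps$, this choice shows that
$$
\cM^+u_\eps\ge1\quad\text{for }\eps/\sigma\le|x|\le1,\qquad\cM^+u_\eps\ge-C\eps^{\gamma-\nu}\quad\text{for }|x|\le\eps/\sigma .
$$
For $0<\eps<1$ these inequalities persist for the bounded function $\bar u_\eps=u_\eps\vee(-2)$, which majorizes $u_\eps$ and equals it near $\bar B_1$. The function $\varphi=(t^+)^\alpha+\bar u_\eps$ is regular for $Q=(0,1)\times B_1$. It is non-positive on $\partial^*Q$, and $\sup_Q\varphi=1-\eps^\gamma$. Since $\partial_t^\alpha\varphi=\Gamma(1+\alpha)\le1$ in $Q$,
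$$
\norm{(\partial_t^\alpha\varphi-\cM^+\varphi)^+}_{L^p(Q)}\le C\eps^{\gamma-\nu+d/p}\to0\qquad\text{as }\eps\to0 .
$$
This contradicts \eqref{ABP}. For \eqref{ABPe} take $\varphi=1+\bar u_\eps$.
\end{proof}

Thus $p_*$ is the critical exponent for every Bernstein function satisfying Assumption \ref{A2.1} when $d\ge4C_0^2\kappa^6$. For $1<\nu<2$ and $d(1-\frac1\nu)>\frac1\alpha$ we have $p_*<d$, so by (ii) the threshold dimension must tend to infinity with $\kappa$.

Our first application concerns the linear equation in \eqref{E1.2}, with measurable data and a potential of either sign.

\begin{corollary}\label{Cpot}
Assume \eqref{P}, and let $C$ be the constant in \eqref{ABP}. Let $k$ be a coefficient, and let $V,F$ be measurable with $V^-,F^+\in L^p(Q)$. If $\varphi$ is regular and $\partial_t^\alpha\varphi-L_k\varphi+V\varphi\le F$ almost everywhere in $Q$, then
$$
\sup_Q\varphi\le2^N\Big(\sup_{\partial^*Q}\varphi^++2C\norm{F^+}_{L^p(Q)}\Big),\qquad N=\Big\lceil\big(2C\norm{V^-}_{L^p(Q)}\big)^p\Big\rceil .
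$$
In particular, regular solutions of \eqref{E1.2} are unique, and they satisfy \eqref{E1.3} when $V\ge0$.
\end{corollary}

\begin{proof}
The continuous function $\partial_t^\alpha\varphi-\cM^+\varphi$ is at most $F^++V^-\varphi$ almost everywhere in $Q\cap\{\varphi>0\}$. If $N=0$, the claim follows from \eqref{ABP}. Otherwise choose $T_0=t_0<\dots<t_N=T$ with $C\norm{V^-}_{L^p((t_i,t_{i+1})\times\cD)}\le\frac12$. Let $m_i$ be the supremum of $\varphi^+$ over $\partial^*Q\cup\{t<t_i\}$. Estimate \eqref{ABP} on $(t_i,t_{i+1})\times\cD$ gives $m_{i+1}\le m_i+C\norm{F^+}_{L^p(Q)}+\frac12m_{i+1}$, and we iterate.
\end{proof}

The second application is probabilistic. It covers a subordinate Brownian motion whose jump rates are altered, direction by direction, in an arbitrary non-anticipating way, paired with the backward clock $t-\xi_s$.

\begin{corollary}[\textbf{Krylov estimate}]
Assume \eqref{P}. Let $(Y_s)_{s\ge0}$ be an adapted c\`adl\`ag process in $\RR^{1+d}$, and let $(k_s)_{s\ge0}$ be a progressively measurable process in $\cK$. Suppose that $v(Y_s)+\int_0^s(\partial_t^\alpha v-L_{k_u}v)(Y_u)\,\D u$ is a martingale for every $v\in\cC_b^\infty(\RR^{1+d})$. Then for all Borel functions $f\ge0$,
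$$
\ex\Big[\int_0^\infty e^{-s}f(Y_s)\,\D s\Big]\le C_1\norm f_{L^p(\RR^{1+d})} .
$$
\end{corollary}

\begin{proof}
For $f\in\cC_c(\RR^{1+d})$ and $M>C_1\norm f_p$, take $v$ from Theorem \ref{Tbar}. The martingale property gives
$$
M\ge\ex[v(Y_0)]=\ex\Big[\int_0^\infty e^{-s}\big(v+\partial_t^\alpha v-L_{k_s}v\big)(Y_s)\,\D s\Big]\ge\ex\Big[\int_0^\infty e^{-s}f(Y_s)\,\D s\Big].
$$
So the discounted occupation measure of $Y$ has a density of $L^q$ norm at most $C_1$, and the claim follows for Borel $f$.
\end{proof}

\end{document}
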